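\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
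\newcommand{\nr}{\mathrm{nr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ETNC}{\mathrm{ETNC}}
\newcommand{\SSC}{\mathrm{SSC}}
\numberwithin{equation}{section}

\title[The ETNC and annihilation for affine and symmetric groups]{On the equivariant Tamagawa number conjecture and the annihilation of class groups for affine and symmetric Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L/\Q$ be a Galois extension with group $G=\Aff(q)$, where $q$ is a power of a prime $\ell$.
Johnston and Nickel proved the equivariant Tamagawa number conjecture (ETNC) at $s=0$ for $L/\Q$ away from $\ell$, and at $\ell$ over a maximal order.
We prove it at all primes over an order that contains $\Z[G]$ with index $q$ (index $q/2$ if $q$ is even), and hence over $\Z[G]/(\sum_{g}g)$.
This is the least index for which the torsion in the relative $K$-group vanishes.
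We then prove Burns' conjecture on the annihilation of class groups away from $2$ for every $S_n$-extension of number fields and every $n$.
We prove it in full when $n\le 8$, and for the above $\Aff(q)$-extensions.
The main algebraic input is that, in odd characteristic, the rows of the decomposition matrix of $S_n$ are distinct modulo $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L/K$ be a Galois extension of number fields with group $G$, and let $\A$ be a $\Z$-order in $\Q[G]$ that contains $\Z[G]$.
Burns and Flach \cite{BF} attach to these data an element $T\Omega(L/K,\A,0)$ of $K_0(\A,\R)$, which compares the leading terms at $s=0$ of Artin $L$-functions with the arithmetic of $L$.
Their equivariant Tamagawa number conjecture, here written $\ETNC(L/K,\A,0)$, predicts that this element is zero.
The smaller the order, the stronger the assertion.
For a maximal order it is the strong Stark conjecture $\SSC(L/K)$, and for $\Z[G]$ it is the full conjecture.

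Johnston and Nickel \cite{JN} showed that the structure of $\Z_p[G]$ can close much of the gap between these two cases.
Their principal example is the affine group $G=\Aff(q)=\F_q\rtimes\F_q^\times$, where $q$ is a power of a prime $\ell$.
Write $N$ for the subgroup of translations and suppose that $L^N/\Q$ is abelian.
Then \cite[Theorem 4.6]{JN} gives the conjecture over $\Z_p[G]$ for all $p\neq\ell$.
At $\ell$ it gives the conjecture over a maximal order, in which $\Z_\ell[G]$ has index $q^{q(q-1)/2}$.

Later work on the prime $\ell$ has relied on Iwasawa theory.
Totally real $\Aff(q)$-extensions are studied in \cite{JN20} under Leopoldt's conjecture.
There are also strong results for abelian extensions of imaginary quadratic fields \cite{BH} and for minus parts of CM-extensions \cite{DKS}.
None of these applies to an $\Aff(q)$-extension of $\Q$ with $q>3$ that is not totally real.

Our first result needs no hypothesis on the signature, on ramification, or on $p$-adic regulators.
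Put $q'=q$ if $q$ is odd and $q'=q/2$ if $q$ is even, and let $\Tr_G=\sum_{g\in G}g$.
In the setting of \cite[Theorem 4.6]{JN} we prove the conjecture, at every prime, for the order
\[
\Z[G]+\Z\cdot\frac{\Tr_G}{q'},
\]
in which $\Z[G]$ has index $q'$ (Theorem \ref{thm:aff}).
In particular it holds over $\Z[G]/(\Tr_G)$.
No order of smaller index can be reached by showing that the relevant torsion group vanishes (Proposition \ref{prop:aff}).
For the symmetric group $S_n$ and any prime $p$, we similarly obtain the conjecture over the image of $\Z_p[S_n]$ in the sum of the representations indexed by $p$-regular partitions (Theorem \ref{thm:sn-etnc}).

We next turn to Burns' conjecture \cite{B11} that derivatives of Artin $L$-functions give rise to annihilators of class groups.
We take it in the form given in \cite{JN}, recalled as Conjecture \ref{conj} below.
In \cite[\S 7]{JN} it is proved for $S_3$ and for the above $\Aff(q)$-extensions with $q$ odd, and up to a factor $2$ for $S_4$ and for even $q$.
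We prove it away from $2$ for \emph{every} $S_n$-extension of an arbitrary number field, and in full for $n\le 8$ and for all $q$ (Theorem \ref{thm:main}).
We also obtain cases of the Rubin--Stark conjecture for elementary abelian extensions (Corollary \ref{cor:rubin}).

As in \cite[\S\S 6--7]{JN}, the method is to show that the ring $\I_p(G)$ generated by reduced norms is large.
There this is done by computing individual reduced norms.
Here we read off the idempotents of $\I_p(G)$ from the decomposition matrix of $G$.
Wildon \cite{W} proved that for odd $p$ the rows of the $p$-modular decomposition matrix of $S_n$ are distinct.
We need, and prove, that they remain distinct modulo $2$ (Theorem \ref{thm:parity}).
It follows that $\I_p(S_n)$ is a maximal order for all $n$ and all odd $p$.

Two natural statements are not proved here.
We do not obtain the $\ell$-part of the ETNC over $\Z[\Aff(q)]$ itself when $q>2$; what remains is to determine one element of $(\Z/q\Z)^\times$.
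Nor do we obtain the $2$-part of Burns' conjecture for $S_n$ with $n>8$, although Proposition \ref{prop:two} gives a sufficient condition for each $n$.

\subsection*{Notation and conventions}
We write $\zeta(R)$ for the centre of a ring $R$ and $\nr$ for the reduced norm.
For a subgroup $U$ of $G$ we put $\Tr_U=\sum_{g\in U}g$ and $e_U=\Tr_U/|U|$.
The central idempotent of $\chi\in\Irr(G)$ is $e_\chi$, and $e_C=\sum_{\chi\in C}e_\chi$ for $C\subseteq\Irr(G)$.
The $\chi$-component of a central element $x$ is $x_\chi$.
Thus $\nr(A)_\chi$ is the determinant of $A$ in the representation with character $\chi$.
We let $\M_p(G)$ be a maximal order containing $\Z_p[G]$; its centre is independent of the choice.
For a partition $\lambda$ we write $\lambda'$ for its conjugate and $\chi^\lambda$ for the corresponding character.

\section{Decomposition numbers}

\subsection{Determinants and traces}\label{subsec:dec}
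Let $p$ be a prime.
We call $G$ \emph{split at $p$} if both $\Q_p$ and $\F_p$ are splitting fields for $G$.
Symmetric groups are split at every prime.

Suppose that $G$ is split at $p$, so that $\zeta(\M_p(G))=\Z_p^{\Irr(G)}$.
Let $D$ run through the simple $\F_p[G]$-modules and let $d_\chi=(d_{\chi D})_D$ be the row of the decomposition matrix indexed by $\chi$.
For $A\in\Z_p[G]$, a composition series of the reduction of a lattice gives
\begin{equation}\label{eq:dec}
\nr(A)_\chi\equiv\prod_D\det(A\mid D)^{d_{\chi D}},\qquad
\chi(A)\equiv\sum_D d_{\chi D}\,\tr(A\mid D)\pmod p .
\end{equation}
The map $\Z_p[G]\to\prod_D\End_{\F_p}(D)$ is surjective and its kernel is the radical.
Hence the traces $\tr(A\mid D)\in\F_p$ can be prescribed arbitrarily.
So can the determinants $\det(A\mid D)\in\F_p^\times$, with $A$ a unit.

\subsection{Symmetric groups in odd characteristic}
We write $d_\lambda$ for the row indexed by $\chi^\lambda$.
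The following proof uses Littlewood's theory of cores and quotients (see \cite[\S 2.7]{JK}), of which we recall what is needed.

\begin{theorem}\label{thm:parity}
Let $p$ be an odd prime. The rows of the $p$-modular decomposition matrix of $S_n$ are non-zero and pairwise distinct modulo $2$.
\end{theorem}

\begin{proof}
Let $\Sym=\Z[h_1,h_2,\dots]$ be the ring of symmetric functions, with Schur functions $s_\lambda$ and power sums $P_k$.
Put $h(t)=1+\sum_{k\geq1} h_kt^k=\exp(\sum_{k\ge1} P_kt^k/k)$.
Identify the virtual characters of $S_n$ with the elements of degree $n$, by $\chi^\lambda\mapsto s_\lambda$.
The decomposition map is surjective, and its kernel $J$ consists of the virtual characters that vanish on $p$-regular classes.
Thus $J$ lies in the $\Q$-span of the products $P_{pk}s_\nu$ with $k\ge1$ and $|\nu|=n-pk$.

Choose a multiple $M$ of $p$ with $M\ge 2pn$.
Multiplication by the Vandermonde determinant identifies the symmetric polynomials in $M$ variables with $\bigwedge^M\Z[x]$.
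It sends $s_\lambda$ to $\bigwedge_i x^{\lambda_i+M-i}$, and multiplication by $P_k$ becomes the derivation induced by multiplication by $x^k$.
From $\Z[x]=\bigoplus_{a=0}^{p-1}x^a\Z[x^p]$ we obtain
\[
\textstyle\bigwedge^M\Z[x]=\bigoplus_{m}\ \bigotimes_{a=0}^{p-1}\bigwedge^{m_a}\bigl(x^a\Z[x^p]\bigr),
\]
where $m=(m_a)$ runs through the tuples with sum $M$.
In the same way, the $a$-th tensor factor is the group of symmetric polynomials in $m_a$ variables.
Each $s_\lambda$ lies in a single summand $m(\lambda)$, where it has the form $\pm s_{\lambda^0}\otimes\dots\otimes s_{\lambda^{p-1}}$.
The partition $\lambda$ is determined by $m(\lambda)$ and the $\lambda^a$.
Multiplication by $P_{pk}$ preserves each summand and acts there as multiplication by $\sum_aP_k^{(a)}$, where $(a)$ indicates the tensor factor.
If $|\lambda|\le n$ then $|\lambda^a|\le n\le m(\lambda)_a$.
So in the degrees that concern us each factor may be replaced by $\Sym$.

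Let $R$ be the quotient of the ring $\Sym^{\otimes p}$ by the relation $\prod_a h^{(a)}(t)=1$.
For any index $b$, this relation just expresses the $h_k^{(b)}$ in terms of the other generators, so $R\simeq\bigotimes_{a\ne b}\Sym^{(a)}$.
In particular $R$ is torsion-free, and $\sum_aP_k^{(a)}=0$ in $R$.
We have therefore defined an additive map from the virtual characters of $S_n$ to $\bigoplus_mR$ that kills $J$.
It sends $s_\lambda$ to $\pm\sigma_\lambda$ in the summand $m(\lambda)$, where $\sigma_\lambda=\prod_as^{(a)}_{\lambda^a}$.
This map factors through the decomposition map.
Hence it suffices to show that the image of $\sigma_\lambda$ in $R/2R$ is non-zero and determines each $\lambda^a$.

Fix $a$ and eliminate some index $b\neq a$.
Then $R/2R=\Sym^{(a)}\otimes R'$, where $R'=\F_2\otimes\bigotimes_{c\ne a,b}\Sym^{(c)}$ is an integral domain.
Grade $R/2R$ by the degree in the first factor.
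Then $\sigma_\lambda$ has no component of degree less than $|\lambda^a|$, and its component of that degree is
\begin{equation}\label{eq:lowest}
s_{\lambda^a}\otimes\Bigl(\iota(s_{\lambda^b})\prod_{c\ne a,b}s^{(c)}_{\lambda^c}\Bigr),
\end{equation}
where $\iota:\F_2\otimes\Sym\to R'$ is the ring homomorphism $h(t)\mapsto\prod_{c\ne a,b}h^{(c)}(t)^{-1}$.
Since $p\ge3$, there is an index $c\ne a,b$.
Specialising $h^{(c')}(t)$ to $1$ for all $c'\neq a,b,c$ turns $\iota$ into the automorphism $h(t)\mapsto h(t)^{-1}$.
Thus $\iota$ is injective, and \eqref{eq:lowest} is non-zero.
It is therefore the lowest component of $\sigma_\lambda$.
It determines $\lambda^a$ because the Schur functions form a basis of $\F_2\otimes\Sym$.
\end{proof}

\begin{corollary}\label{cor:parity}
Let $G$ be a direct product of groups of the form $S_n$ or $C_2\wr S_n$, and let $p$ be odd.
Then $G$ is split at $p$, and the rows $d_\chi$ are non-zero and pairwise distinct modulo $2$.
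\end{corollary}

\begin{proof}
The ring $\Z_p[C_2\wr S_n]$ is a product of matrix rings over the rings $\Z_p[S_a\times S_{n-a}]$, $0\le a\le n$.
The rows for a direct product are the tensor products of the rows for the factors.
Over $\F_2$, a tensor product of non-zero vectors is non-zero and determines its factors.
\end{proof}

\subsection{Odd character values}
When $p=2$ we have $d_\lambda=d_{\lambda'}$.
The next lemma will serve to separate $\lambda$ from $\lambda'$.

\begin{lemma}\label{lem:odd}
If $\lambda\ne\lambda'$, then $\chi^\lambda$ takes a value $\pm1$ at some even permutation and at some odd permutation.
\end{lemma}

\begin{proof}
Write $\lambda=(a_1,\dots,a_d\mid b_1,\dots,b_d)$ in Frobenius notation; we may assume that $a_1\ge b_1$.
Suppose that $\lambda$ has exactly one hook of length $k$, and that removing the corresponding rim hook leaves $\nu$.
Then the Murnaghan--Nakayama rule gives $\chi^\lambda(cg)=\pm\chi^\nu(g)$ whenever $c$ is a $k$-cycle disjoint from $g$.
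We argue by induction on $d$.

If $d=1$ then $a_1>b_1$.
Taking $k=n$ and $k=a_1$ gives values $\pm1$ at the cycle types $(n)$ and $(a_1,b_1+1)$, which have opposite signs.

If $d>1$ it is enough to find $k$ as above with $\nu\ne\nu'$ and with $d-1$ diagonal boxes in $\nu$.
If $a_i\ne b_i$ for some $i\ge2$, use the hook at the box $(1,1)$.
Otherwise $a_1>b_1$.
The hook at $(1,2)$ then has length $a_1+b_2+1$, which exceeds the length $a_2+b_1+1$ of the hook at $(2,1)$.
So it is the only hook of its length.
Its removal leaves $(a_2,\dots,a_d\mid b_1,b_3,\dots,b_d)$, which is not self-conjugate since $b_1>b_2=a_2$.
\end{proof}

\section{Relative algebraic $K$-groups of small orders}

\subsection{Torsion subgroups}
For a $\Z_p$-order $\A_p$ in a semisimple $\Q_p$-algebra, let $DT(\A_p)$ be the torsion subgroup of $K_0(\A_p,\Q_p)$.
If $\M_p$ is a maximal order containing $\A_p$, then
\begin{equation}\label{eq:DT}
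DT(\A_p)\simeq\zeta(\M_p)^\times/\nr(\A_p^\times),
\end{equation}
compatibly with enlarging $\A_p$; see \cite[Theorem 2.4]{BW} or \cite[Proposition 3.1]{JN}.

\subsection{Affine transformation groups}\label{subsec:aff}
Let $G=\Aff(q)=N\rtimes H$, where $N\simeq\F_q$ and $H\simeq\F_q^\times$.
Let $\chi$ be the irreducible character that is non-trivial on $N$.
It is induced from any non-trivial character of $N$.
It takes the values $q-1$, $-1$ and $0$ on $\{1\}$, $N\setminus\{1\}$ and $G\setminus N$, respectively.
Let $\rho$ be the inflation of the regular character of $G/N$.
Then both $\chi$ and $\rho$ restrict to the regular character of $H$, and
\begin{equation}\label{eq:cong}
\chi(g)\equiv\rho(g)\pmod q\qquad\text{for all }g\in G.
\end{equation}
We have $\M_\ell(G)\simeq\Z_\ell[H]\times M_{q-1}(\Z_\ell)$.
This order is self-dual for the regular trace form, so $\Z_\ell[G]$ has index $q^{|G|/2}$ in it.

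\begin{prop}\label{prop:aff}
Let $G=\Aff(q)$, with $q$ a power of $\ell$.
\begin{enumerate}
\item The map $a\mapsto ae_G+(1-e_G)$ induces an isomorphism from $(\Z/q\Z)^\times$ to $DT(\Z_\ell[G])$.
\item The order $\Z_\ell[G]+\Z_\ell\Tr_G/q'$ contains $\Z_\ell[G]$ with index $q'$ and has trivial $DT$.
\item If $\A_\ell$ is any order containing $\Z_\ell[G]$ with index less than $q'$, then $DT(\A_\ell)\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
Write elements of $\zeta(\M_\ell(G))^\times$ as pairs $(x,y)\in\Z_\ell[H]^\times\times\Z_\ell^\times$.
Put $\delta(x,y)=y/\mathrm{N}(x)\in\Z_\ell^\times$, where $\mathrm N(x)$ is the determinant of $x$ on the regular representation of $H$.
We claim that if $\A_\ell$ is an order with $\ell^k\A_\ell\subseteq\Z_\ell[G]\subseteq\A_\ell$ and $\ell^k<q$, then
\begin{equation}\label{eq:delta}
\delta(\nr(A))\equiv1\pmod{q\ell^{-k}}\qquad\text{for all }A\in\A_\ell^\times .
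\end{equation}
Let $\mathcal O=\Z_\ell[\mu_{q-1}]$, and let $\epsilon_1,\dots,\epsilon_{q-1}$ be the primitive idempotents of $\mathcal O[H]$.
Each has rank one in both $\chi$ and $\rho$.
In either representation, let $(a_{ij})$ be the matrix of $A$ in a basis adapted to these idempotents. Then
\[
a_{i_1i_2}a_{i_2i_3}\cdots a_{i_mi_1}=\tr(\epsilon_{i_1}A\,\epsilon_{i_2}A\cdots\epsilon_{i_m}A).
\]
The element in parentheses lies in $\mathcal O\otimes\A_\ell\subseteq\ell^{-k}\mathcal O[G]$.
Its traces in $\chi$ and $\rho$ are integral, and by \eqref{eq:cong} they are congruent modulo $q\ell^{-k}$.
Expanding $\det(a_{ij})$ and writing each permutation as a product of cycles, we see that the two determinants of $A$ are congruent too.
This proves \eqref{eq:delta}.

For $x\in\Z_\ell[H]^\times$ we have $\nr(x)=(x,\mathrm N(x))$.
For $t\in\Z_\ell$ the element $1+t(q-\Tr_N)e_H$ of $\Z_\ell[G]$ has reduced norm $(1,1+tq)$, and so is a unit.
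Together with \eqref{eq:delta} for $k=0$, this shows that $\nr(\Z_\ell[G]^\times)=\delta^{-1}(1+q\Z_\ell)$.
Since $\delta(ae_G+1-e_G)=a^{-1}$, assertion (1) follows from \eqref{eq:DT}.

The order in (2) contains $e_G$ if $\ell$ is odd, and $2e_G$ if $\ell=2$.
In both cases $ae_G+1-e_G$ is a unit in it for every $a\in\Z_\ell^\times$, and is its own reduced norm.
So (2) follows from (1).

In (3) let $\ell^k$ be the index.
Then $q\ell^{-k}\ge3$, and by \eqref{eq:delta} the map $\delta$ induces a surjection from $DT(\A_\ell)$ onto the non-trivial group $(\Z/q\ell^{-k}\Z)^\times$.
\end{proof}

\subsection{Quotients of group rings}

\begin{prop}\label{prop:basic}
Let $G$ be split at $p$ and let $C\subseteq\Irr(G)$.
If the family $(d_\chi)_{\chi\in C}$ is part of a $\Z$-basis of $\bigoplus_D\Z$, then $DT(\Z_p[G]e_C)=0$.
\end{prop}

\begin{proof}
Let $U$ be the image of $\nr(\Z_p[G]^\times)$ in $(\Z_p^\times)^C$; it is a closed subgroup.
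By \eqref{eq:dec} and the hypothesis, $U$ surjects onto $(\F_p^\times)^C$, and $A\mapsto(\chi(A))_{\chi\in C}$ maps $\Z_p[G]$ onto $\F_p^C$.
For $k\ge1$ we have $\nr(1+p^kA)_\chi\equiv1+p^k\chi(A)\pmod{p^{k+1}}$.
Successive approximation gives $U=(\Z_p^\times)^C$, and we conclude by \eqref{eq:DT}.
\end{proof}

\section{The equivariant Tamagawa number conjecture at $s=0$}

\subsection{Preliminaries}\label{subsec:prelim}
We use the following facts, for which see \cite[\S\S 4.1, 4.2 and 4.4]{JN}.
The element $T\Omega(L/K,\A,0)$ is compatible with extension of scalars and with restriction to subgroups.
If it lies in $K_0(\A,\Q)$, then it decomposes into $p$-parts $T\Omega(L/K,\A_p,0)$.
In that case the $p$-part $\SSC_p(L/K)$ of the strong Stark conjecture says that $T\Omega(L/K,\Z_p[G],0)$ lies in $DT(\Z_p[G])$.
It therefore implies $\ETNC(L/K,\A_p,0)$ whenever $DT(\A_p)=0$.
Finally, the strong Stark conjecture decomposes according to the irreducible characters, and holds for every rational-valued character by a theorem of Tate \cite[Chapter II, Theorem 6.8]{T}.

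\subsection{Affine and symmetric groups}

\begin{theorem}\label{thm:aff}
Let $L/K$ be a Galois extension of number fields with group $G=\Aff(q)$, and suppose that $L^N/\Q$ is abelian (as it is when $K=\Q$).
Then $\ETNC(L/K,\A,0)$ holds for
\[
\A=\Z[G]+\Z\cdot\Tr_G/q' .
\]
In particular, $T\Omega(L/K,\Z[G],0)$ maps to zero in $K_0(\Z[G]/(\Tr_G),\R)$.
\end{theorem}

\begin{proof}
Since $q'$ divides $|G|$, the lattice $\A$ is a ring.
By \cite[Theorem 4.6]{JN}, $\SSC(L/K)$ holds, and so does $\ETNC(L/K,\Z_p[G],0)$ for all $p\ne\ell$.
For these primes $\A_p=\Z_p[G]$.
At $\ell$ we have $DT(\A_\ell)=0$ by Proposition \ref{prop:aff}(2).
The last assertion follows because $\Z[G]\to\Z[G]/(\Tr_G)$ factors through $\A$.
\end{proof}

\begin{theorem}\label{thm:sn-etnc}
Let $L/K$ be a Galois extension of number fields with group $G=S_n$, and let $p$ be any prime.
Let $C$ consist of the characters indexed by the partitions in which no part occurs $p$ or more times.
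Then $\ETNC(L/K,\A_p,0)$ holds for $\A_p=\Z_p[G]e_C\oplus\M_p(G)(1-e_C)$.
\end{theorem}

\begin{proof}
All characters of $S_n$ are rational-valued, so $\SSC(L/K)$ holds.
The rows indexed by $C$ form a unitriangular square matrix \cite[Corollary 12.3]{J}.
Hence $DT(\A_p)=0$ by Proposition \ref{prop:basic}.
\end{proof}

\section{Denominator ideals}

\subsection{Definitions}
We follow \cite[\S\S 6.1--6.2]{JN}. Let $R$ be $\Z$ or $\Z_p$.
A square matrix $A$ over $R[G]$ has a generalised adjoint $A^*$, formed from the reduced characteristic polynomial in each simple component, with $AA^*=A^*A=\nr(A)$.
The ring $\I(R[G])$ is the $\zeta(R[G])$-span of all the $\nr(A)$.
The denominator ideal $\HH(R[G])$ consists of those $x\in\zeta(R[G])$ such that $xA^*$ has entries in $R[G]$ for all $A$.
It is an ideal of $\I(R[G])$.
We write $\I(G),\HH(G)$ if $R=\Z$, and $\I_p(G),\HH_p(G)$ if $R=\Z_p$.
The ring $\I_p(G)$ is an order contained in $\zeta(\M_p(G))$, and $\HH_p(G)$ contains the central conductor $\mathcal F_p(G)$ of $\M_p(G)$ into $\Z_p[G]$.

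\subsection{Affine transformation groups}
For odd $q$ the following is part of \cite[Proposition 6.7]{JN}.

\begin{prop}\label{prop:I-aff}
If $q>2$ is a power of $\ell$, then $\I_\ell(\Aff(q))=\zeta(\M_\ell(\Aff(q)))$.
\end{prop}

\begin{proof}
We use the notation of \S\ref{subsec:aff}.
The idempotent $e_H\in\Z_\ell[G]$ has rank one in $\chi$, and $\chi(1)>1$.
So $\nr(e_H)_\chi=\nr(1-e_H)_\chi=0$, and $\nr(e_H)+\nr(1-e_H)=e_N$.
Hence $\I_\ell(G)$ contains $1-e_N$ and $\nr(h)e_N=he_N$ for all $h\in H$.
These elements span $\zeta(\M_\ell(G))$.
\end{proof}

\subsection{Symmetric groups at odd primes}

\begin{theorem}\label{thm:I-odd}
Let $p$ be odd and let $G$ be a direct product of groups of the form $S_n$ or $C_2\wr S_n$.
Then $\I_p(G)=\zeta(\M_p(G))$.
Moreover, $\HH_p(S_n)=\mathcal F_p(S_n)$ for all $n$.
\end{theorem}

\begin{proof}
Let $\chi\ne\psi$ be irreducible characters.
By Corollary \ref{cor:parity} there is a simple module $D$ with $d_{\chi D}\not\equiv d_{\psi D}\pmod2$.
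Choose a unit $A$ with determinant $-1$ on $D$ and $1$ on every other simple module.
By \eqref{eq:dec}, $\nr(A)_\chi-\nr(A)_\psi\equiv\pm2\pmod p$.
So $\I_p(G)$ contains
\[
(\nr(A)-\nr(A)_\psi)/(\nr(A)_\chi-\nr(A)_\psi),
\]
whose components at $\chi$ and $\psi$ are $1$ and $0$.
The product of these elements over all $\psi\ne\chi$ is $e_\chi$.
This proves the first assertion.

Now let $x\in\HH_p(S_n)$.
Then $x_\chi e_\chi\in\HH_p(S_n)\subseteq\Z_p[S_n]$ for each $\chi=\chi^\lambda$.
The character $\chi^\lambda$ takes the value $\pm1$ on the class whose cycle lengths are the diagonal hook lengths of $\lambda$.
Hence $x_\chi\in(n!/\chi(1))\Z_p$.
By Jacobinski's formula \cite[(2.1)]{JN}, this says that $x\in\mathcal F_p(S_n)$.
\end{proof}

\subsection{Symmetric groups at the prime $2$}
Let $p=2$.
Say that two partitions of $n$ lie in the same \emph{family} if their rows in the decomposition matrix have the same support.
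Each family is stable under $\lambda\mapsto\lambda'$.

\begin{prop}\label{prop:two}
Suppose that each family $C$ satisfies the following conditions, where $C_0$ is a set of representatives for $C$ modulo conjugation.
\begin{enumerate}
\item The rows $d_\lambda$ with $\lambda\in C_0$ are linearly independent modulo $2$.
\item The characters $\chi^\lambda$ with $\lambda\in C_0$ and $\lambda\ne\lambda'$ are linearly independent modulo $2$ as functions on the odd permutations.
\end{enumerate}
Then $2\zeta(\M_2(S_n))\subseteq\I_2(S_n)$, and hence $\zeta(\M_2(S_n))^\times\subseteq\I_2(S_n)$.
\end{prop}

\begin{proof}
For a simple module $D$, choose an idempotent $\epsilon\in\Z_2[S_n]$ that acts as $1$ on $D$ and as $0$ on the other simple modules.
Then $\nr(1-\epsilon)$ is the sum of those $e_\chi$ with $d_{\chi D}=0$.
It follows that $e_C\in\I_2(S_n)$ for every family $C$.

Fix $C$, and let $V$ be the image in $\F_2^C$ of the $\Z_2$-module $\{y\in\Z_2^C: 2y\in\I_2(S_n)\}$.
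By Nakayama's lemma it suffices to prove that $V=\F_2^C$.
For each unit $A\in\Z_2[S_n]$, the space $V$ contains the function
\[
y_A(\lambda)=\tfrac12\bigl(\nr(A)_{\chi^\lambda}-1\bigr)\bmod2 .
\]
If $A=1+2B$ then $y_A(\lambda)\equiv\chi^\lambda(B)$.
So by \eqref{eq:dec} and (1), $V$ contains every function that is invariant under conjugation.

Let $g$ be an odd permutation.
Write $g=st=ts$ with $s$ of $2$-power order and $t$ of odd order, so that $s$ is an odd permutation and $t$ an even one.
Then $A=1+t(s-1)$ is a unit of the commutative ring $\Z_2[\langle g\rangle]$.
Let $(\alpha_i,\beta_i)$ be the simultaneous eigenvalues of $(t,s)$ in the representation $\chi^\lambda$.
Those in $\chi^{\lambda'}$ are $(\alpha_i,-\beta_i)$.
Let $\mathfrak m$ be the maximal ideal of the valuation ring of a $2$-adic field containing them.
Since $\beta_i\equiv1\pmod{\mathfrak m}$, we have
\[
\frac{\nr(A)_{\chi^{\lambda'}}}{\nr(A)_{\chi^\lambda}}
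=\prod_i\Bigl(1-\frac{2\alpha_i\beta_i}{1+\alpha_i(\beta_i-1)}\Bigr)
\equiv1-2\chi^\lambda(g)\pmod{2\mathfrak m}.
\]
Thus $y_A(\lambda)-y_A(\lambda')\equiv\chi^\lambda(g)\pmod2$.
By (2), the map $y\mapsto(y(\lambda)-y(\lambda'))_{\lambda\in C_0,\,\lambda\ne\lambda'}$ remains surjective when restricted to $V$.
We have seen that $V$ contains its kernel, so $V=\F_2^C$.
\end{proof}

\begin{corollary}\label{cor:two}
If $n\le8$ then $\zeta(\M_2(S_n))^\times\subseteq\I_2(S_n)$.
\end{corollary}

\begin{proof}
We use the $2$-modular decomposition matrices in the appendix to \cite{J}.
Every row has an entry $1$.
So a family with $|C_0|=1$ satisfies (1), and it satisfies (2) by Lemma \ref{lem:odd}.
For $n\le8$ there are four other families, each with $|C_0|=2$.
They are listed below, with the rows restricted to their common support.
\[
\begin{array}{c|ll|ll}
n&\lambda&d_\lambda&\mu&d_\mu\\ \hline
5&(3,2)&(1,1)&(3,1,1)&(2,1)\\
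6&(4,2)&(1,1,1)&(4,1,1)&(2,1,1)\\
7&(4,3)&(1,1)&(4,1,1,1)&(2,1)\\
8&(4,3,1)&(2,1,1,1,1)&(4,2,1,1)&(2,2,2,1,1)
\end{array}
\]
Condition (1) holds in each case.
For $n=5,7,8$ the partition $\mu$ is self-conjugate, so (2) again follows from Lemma \ref{lem:odd}.
For $n=6$ the pair $(\chi^\lambda,\chi^\mu)$ takes the value $(3,2)$ on a transposition and $(0,-1)$ on the cycle type $(3,2,1)$, which gives (2).
\end{proof}

\section{Applications to annihilation conjectures}

\subsection{Statement of the conjecture}
Let $L/K$ be a Galois extension of number fields with group $G$.
Let $S$ be a finite set of places of $K$ that contains the ramified places and the set $S_\infty$ of archimedean places.
Write $E_S$ and $\cl_S$ for the group of $S$-units and the $S$-class group of $L$.
Let $T$ be a finite set of places, disjoint from $S$, such that the group $E_S^T$ of $S$-units congruent to $1$ above $T$ is torsion-free.
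The corresponding ray class group is $\cl_S^T$.
Let $Y_S$ be the free abelian group on the places of $L$ above $S$, and let $X_S$ be its subgroup of elements of degree zero.
The map $\epsilon\mapsto-\sum_w\log|\epsilon|_w\,w$ induces an isomorphism $\lambda_S:\R\otimes E_S\to\R\otimes X_S$.
For $\phi\in\Hom_G(E_S,X_S)$ put $R(\phi)=\nr(\lambda_S^{-1}\circ\phi)$.

Suppose that $S_r\subsetneq S$ consists of $r\geq 0$ places that split completely in $L$.
Let $L_{S,T}(s,\chi)$ be the $S$-truncated, $T$-modified Artin $L$-function, let $\check\chi$ be the contragredient of $\chi$, and put
\[
\theta^{(r)}=\sum_{\chi\in\Irr(G)}\lim_{s\to0}s^{-r\chi(1)}L_{S,T}(s,\check\chi)\,e_\chi .
\]
The following conjecture from \cite{B11} is stated as in \cite[Conjecture 7.1]{JN}.
Here $G_w$ denotes a decomposition group at $v$.

\begin{conj}[Burns]\label{conj}
Let $S_\infty\cup S_r\subseteq S'\subseteq S$, let $a\in\HH(G)$ and let $\phi\in\Hom_G(E_S,X_S)$.
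Then $\theta^{(r)}R(\phi)\in\I(G)$.
If $r=0$ or $S'=S$, then $a\theta^{(r)}R(\phi)$ annihilates $\cl_{S'}$.
Otherwise $ba\theta^{(r)}R(\phi)$ annihilates $\cl_{S'}$ for all $v\in S\setminus S'$ and $b\in\Ann_{\Z[G]}(\Z[G/G_w])$.
\end{conj}

When Stark's conjecture holds for $L/K$, this statement is the conjunction of its $p$-parts, in which $\I_p(G)$, $\HH_p(G)$ and $\Z_p\otimes\cl_{S'}$ appear \cite[Remark 7.3]{JN}.

\subsection{Selmer modules}\label{subsec:selmer}
Fix a prime $p$ and an isomorphism $\C\simeq\C_p$.
Put $\Lambda=\Z_p[G]$, $E=\Z_p\otimes E_S^T$ and $X=\Z_p\otimes X_S$.
For a left $\Lambda$-module $M$, regard $M^\dagger=\Hom_{\Z_p}(M,\Z_p)$ and the Pontryagin dual $M^\vee$ as right $\Lambda$-modules.
We recall three standard facts; see \cite[\S\S 2--3]{BKS} and, for non-abelian $G$, \cite{B20} and \cite[\S 10.1]{BS}.

(a) For each set $\Sigma$ with $S_\infty\subseteq\Sigma\subseteq S$ there is a $p$-completed Selmer module $\Sel_\Sigma$ and an exact sequence
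\[
0\to(\Z_p\otimes\cl_\Sigma^T)^\vee\to\Sel_\Sigma\to(\Z_p\otimes E_\Sigma^T)^\dagger\to0 .
\]
There is a natural surjection $\Sel_S\to\Sel_\Sigma$, compatible with restriction of homomorphisms.

(b) There is a free $\Lambda$-module $P$ of finite rank with an endomorphism $\varpi$ whose kernel is $E$ and whose cokernel, modulo torsion, is $X$.
The cokernel of $\varpi^\dagger$ is $\Sel_S$, compatibly with the maps to $E^\dagger$.

(c) Let $\langle\varpi\rangle$ be a $\C_p[G]$-automorphism of $\C_p\otimes P$ that agrees with $\varpi$ on a complement of $\C_p\otimes E$, and that is given on $\C_p\otimes E$ by $\lambda_S$ followed by a section of $\C_p\otimes P\to\C_p\otimes X$.
Let $\theta^*=\sum_\chi L^*_{S,T}(0,\check\chi)e_\chi$ be the element formed from the leading terms.
Then
\[
u=\theta^*/\nr(\langle\varpi\rangle)\in\zeta(\C_p[G])^\times
\]
represents, up to inversion, the image of $T\Omega(L/K,\Z[G],0)$ in $K_0(\Lambda,\C_p)\simeq\zeta(\C_p[G])^\times/\nr(\Lambda^\times)$.
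In particular, $\SSC_p(L/K)$ implies that $u\in\zeta(\M_p(G))^\times$.

The next construction is the one by which annihilation statements are deduced from the ETNC in \cite{B11} and \cite{BKS}.
We go through it because we have to keep track of $u$.

Let $Y=\Z_p\otimes Y_{S_r}\simeq\Lambda^r$.
The projection $\pi:X\to Y$ is surjective because $S_r\ne S$.
So $P=P'\oplus Y$, where $P'$ is the kernel of $P\to X\to Y$, and $\varpi(P)\subseteq P'$.
Let $e$ be the sum of the $e_\chi$ for which $\chi$ does not occur in $\C_p\otimes\ker\pi$.
The order of vanishing of $L_{S,T}(s,\check\chi)$ at $0$ is the multiplicity of $\chi$ in $\C_p\otimes X$, so $\theta^{(r)}=e\theta^*$.

Let $f\in\Hom_\Lambda(E,Y)$.
Since $P/E$ is $\Z_p$-free and $Y$ is $\Lambda$-free, $f$ extends to $\tilde f\in\Hom_\Lambda(P,Y)$.
Put $A_f=\varpi+\tilde f\in\End_\Lambda(P)$.
Let $R_f\in e\zeta(\C_p[G])$ be the reduced norm of $(\pi\lambda_S)^{-1}f$ on $e(\C_p\otimes E)$.
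If $f=\pi\phi$ then $R_f=eR(\phi)$.

\begin{lemma}\label{lem:matrix}
We have $\theta^{(r)}R_f=u\cdot\nr(A_f)$.
\end{lemma}

\begin{proof}
If $ee_\chi=0$, then $\varpi:P\to P'$ is not surjective on $\chi$-components over $\C_p$.
Hence $A_f$ is not either, and both sides vanish at $\chi$.
On $e$-components, write the source as the sum of $e(\C_p\otimes E)$ and its chosen complement $W$, and decompose the target according to $P=Y\oplus P'$.
Then $A_f$ is block triangular with diagonal blocks $f$ and $\varpi|_W$.
Likewise $\langle\varpi\rangle$ is block triangular with diagonal blocks $\pi\lambda_S$ and $\varpi|_W$.
So $\nr(A_f)=\nr(\langle\varpi\rangle)R_f$, and we multiply by $u$.
\end{proof}

\begin{lemma}\label{lem:ann}
Let $S_\infty\cup S_r\subseteq\Sigma\subseteq S$ with $\Sigma\ne S_r$.
Then $a\cdot\nr(A_f)$ annihilates $\Z_p\otimes\cl_\Sigma^T$ for all $a\in\HH_p(G)$ and all $f$.
\end{lemma}

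\begin{proof}
Since $aA_f^*$ has entries in $\Lambda$, the central element $a\cdot\nr(A_f)$ lies in $\Lambda$ and annihilates the cokernel of $A_f^\dagger$.
By (b) this cokernel is the quotient of $\Sel_S$ by the image of $\tilde f^\dagger:Y^\dagger\to P^\dagger$.
By (a) it surjects onto the quotient $Q$ of $\Sel_\Sigma$ by the image of $Y^\dagger$.

Call $f$ \emph{generic} if it maps $\Z_p\otimes E_\Sigma^T$ onto a subgroup of finite index in $Y$.
In that case $Y^\dagger\to(\Z_p\otimes E_\Sigma^T)^\dagger$ is injective.
Then $(\Z_p\otimes\cl_\Sigma^T)^\vee$ embeds into $Q$, and the lemma follows for such $f$.

A generic homomorphism $f_0$ exists, because $\Q_p\otimes E_\Sigma^T\simeq\Q_p\otimes X_\Sigma$ surjects onto $\Q_p\otimes Y$ and is a direct summand of $\Q_p\otimes E$.
For arbitrary $f$, some maximal minor of the restriction of $f+tf_0$ is a non-zero polynomial in $t$.
So $f+p^kf_0$ is generic for all large $k$.
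Extending it by $\tilde f+p^k\tilde f_0$ and letting $k\to\infty$ gives the result, as the annihilator is closed in $\Lambda$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Suppose that Stark's conjecture and $\SSC_p(L/K)$ hold, and that $\zeta(\M_p(G))^\times\subseteq\I_p(G)$.
Then the $p$-part of Conjecture \ref{conj} holds for $L/K$.
The factor $b$ is needed only when $S'=S_r$.
\end{theorem}

\begin{proof}
By (c) and the hypotheses, $u\in\I_p(G)$.
Put $f=\pi\phi$.
Then $\theta^{(r)}R(\phi)=u\cdot\nr(A_f)$ by Lemma \ref{lem:matrix}, and this lies in $\I_p(G)$.
If $a\in\HH_p(G)$ then $au\in\HH_p(G)$.
So by Lemma \ref{lem:ann} the element $x=a\theta^{(r)}R(\phi)$ annihilates $\Z_p\otimes\cl_\Sigma^T$, and hence its quotient $\Z_p\otimes\cl_\Sigma$, for every $\Sigma$ as in that lemma.

If $S'\ne S_r$, take $\Sigma=S'$; this covers the cases $r=0$ and $S'=S$.
Otherwise take $\Sigma=S'\cup\{v\}$.
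The exact sequence $\Z[G/G_w]\to\cl_{S'}\to\cl_\Sigma\to0$ then shows that $bx$ annihilates $\Z_p\otimes\cl_{S'}$.
\end{proof}

\subsection{Unconditional results}

\begin{theorem}\label{thm:main}
Let $L/K$ be a Galois extension of number fields with group $G$.
\begin{enumerate}
\item If $G=S_n$ for some $n$, or more generally if $G$ is a direct product of groups of the form $S_n$ or $C_2\wr S_n$, then the $p$-part of Conjecture \ref{conj} holds for every odd prime $p$.
\item If $G=S_n$ with $n\le8$, then Conjecture \ref{conj} holds.
\item If $G=\Aff(q)$ for any prime power $q$ and $L^N/\Q$ is abelian, then Conjecture \ref{conj} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1) and (2) all characters of $G$ are rational-valued, so $\SSC(L/K)$ holds.
We apply Theorem \ref{thm:criterion}, using Theorem \ref{thm:I-odd} for odd $p$ and Corollary \ref{cor:two} for $p=2$.

In (3), $\SSC(L/K)$ holds by Theorem \ref{thm:aff}, as does $\ETNC(L/K,\Z_p[G],0)$ if $p\ne\ell$ or $q=2$.
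The latter implies the $p$-part of the conjecture \cite[Theorem 7.5(i)]{JN}.
If $p=\ell$ and $q>2$, we apply Theorem \ref{thm:criterion} and Proposition \ref{prop:I-aff}.
\end{proof}

\begin{remark}
For $G=S_n$ and $p$ odd, Theorem \ref{thm:I-odd} shows that Conjecture \ref{conj} predicts the same annihilators as its weak form \cite[Conjecture 7.2]{JN}, which was known to follow from the strong Stark conjecture.
What is new in that case is that the two conjectures coincide.
At $p=2$ they can differ: $\HH_2(S_4)$ strictly contains $\mathcal F_2(S_4)$ by \cite[Proposition 6.8]{JN}.
Theorem \ref{thm:main}(2) establishes the additional annihilators discussed in \cite[Remark 7.11]{JN}.
\end{remark}

For an abelian extension, the Rubin--Stark conjecture \cite[Conjecture B$'$]{R} for the data $(S,T,r)$ is equivalent to the assertion that $\theta^{(r)}R_f$ lies in the integral group ring for every equivariant $f:E_S^T\to Y_{S_r}$.
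Indeed, $\theta^{(r)}R_f$ is the value of $\bigwedge^rf$ on the Rubin--Stark element.
In the following result nothing is assumed about $L^N/\Q$.

\begin{corollary}\label{cor:rubin}
Let $L/K$ be any Galois extension of number fields with group $\Aff(q)$.
Then the Rubin--Stark conjecture holds for the elementary abelian extension $L/L^N$ and all data $(S,T,r)$ with $|S|>r+1$.
\end{corollary}

\begin{proof}
Fix $p$ and $\C\simeq\C_p$, and let $z\in\zeta(\C_p[G])^\times$ represent the image of $T\Omega(L/K,\Z[G],0)$.
The character $\chi$ of \S\ref{subsec:aff} is rational-valued, so $z_\chi\in\Z_p^\times$ by Tate's theorem.
Every non-trivial character of $N$ induces to $\chi$.
So by compatibility with restriction, the element $u$ attached to $L/L^N$ satisfies $(1-e_N)u=(1-e_N)z_\chi^{\pm1}w$ for some $w\in\Z_p[N]^\times$.
Since $|S|>r+1$ we have $e_N\theta^{(r)}=0$.
Lemma \ref{lem:matrix} now gives
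\[
\theta^{(r)}R_f=z_\chi^{\pm1}w\det(A_f)\in\Z_p[N].
\]
This holds for every $p$ and every isomorphism $\C\simeq\C_p$, so $\theta^{(r)}R_f\in\Z[N]$.
\end{proof}

\end{document}
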